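# Universality of 1D Aging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the aging functions of the 1D $q$-state Potts model are the same for a broad class of finite-range flip rules with detailed balance, including Metropolis dynamics. The thermal history may contain short interludes at arbitrary temperatures, and long stretches at low temperatures where the equilibrium correlation length is of order $\sqrt{t_w}$. All multi-time spin distributions converge as $t_w\to\infty$, and a short interlude enters the limit through a single number. We obtain the spin-spin correlation in closed form for all $q$ with short interludes, and for $q=2$ with every such history. For long stretches with $q>2$ we find the large-$q$ limit and the first temperature correction, which depends on both $q$ and the timing.

---

A ferromagnetic chain quenched to low temperature coarsens, and its correlations retain a record of the time $t_w$ since the quench. An aging function is the limit of such a correlation between times $t_w$ and $t_w+t$, as $t_w\to\infty$ with $t/t_w=\theta$ fixed. Fontes, Isopi, Newman and Stein [1] computed these functions for the Potts chain with voter-model dynamics at $T=0$, allowing interludes at $T=\infty$. They left open the cases of other $T=0$ dynamics and of interludes at $T<\infty$.

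In this paper we settle both questions, and we also treat positive temperatures maintained for times of order $t_w$. A general flip rule has no useful dual process, so we compare it with heat-bath dynamics, which has one. At $T=0$ the comparison rests on the decay of the energy. At $T>0$ different rules nucleate domains at different rates, and we use entropy production to show that this difference does not survive in the limit.

Earlier exact results rely on special rates. For Glauber's Ising chain [2], two-time correlations are known at zero and low temperature [3,4], and low-temperature protocols are analyzed in [5]. Potts correlations at $T=0$ appear in [1,6], and work on persistence uses the Pfaffian structure of the same dynamics [7–9]. For other rules the correlation equations do not close [10]. Universality is expected [11], but we know of no proof. At $T>0$, the continuum limit with bulk nucleation was constructed in [12]. The closest work is that of Newman, Ravishankar and Schertzer [13], based on the Brownian net [14]. They prove convergence for discrete-time updates that depend only on the colors of the two neighbors, and they leave continuous time and more general rates open.

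***Preliminaries.*** The spins $\sigma_n$, $n\in\mathbb Z$, take $q$ colors, $2\le q<\infty$, and are initially independent and uniform. We write $\vec\sigma_n$ for the tetrahedral unit vectors, so distinct colors have scalar product $-1/(q-1)$. A *kink* is a bond whose spins differ. It has Boltzmann weight $\epsilon=e^{-J/T}\in[0,1]$. A site is *isolated* if both its bonds are kinks.

A *rule* assigns a rate $w_\epsilon$ to each change of one spin. We require the following for some $A,R\ge1$.

- **(R1)** Rates at $n$ depend only on the window $[n-R,n+R]$ and are invariant under translations and color permutations. Also $w_\epsilon\le A$ and $|w_\epsilon-w_0|\le A\epsilon$.
- **(R2)** A flip that adds $i\ge0$ kinks has $\epsilon^i$ times the rate of its reverse, with $0^0=1$.
- **(R3)** A flip to the color of a neighbor has rate at least $1/A$. At $\epsilon=0$ this rate is $1/2$ if the window contains only one kink.

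The value $1/2$ only fixes the unit of time. Examples are the heat-bath rule and the Metropolis rule $\frac12\min(1,\epsilon^{i})$, where $i$ is the change in the number of kinks.

A *thermal history* is specified by $0=s_0<s_1<\dots<s_m$ and a function $\lambda(s)\ge0$ that is constant on each $(s_{j-1},s_j)$. At time $st_w$ the rule runs at
$$\epsilon=\lambda(s)/\sqrt{t_w}.$$
We call $(s_{j-1}t_w,s_jt_w)$ a *stretch*. At any time $s_jt_w$, $0<j<m$, we may insert a *short interlude*. This is a period of fixed duration $\Delta_j$ at any fixed $T\in[0,\infty]$, under any rule. As in [1], its duration is not counted on the time axis.

To define the *retention* $\mu$ of an interlude, start with all spins equal to $\vec e$, apply the interlude, and then run the original rule at $T=0$ for time $\tau$. Put
$$\mu(\tau)=\langle\vec\sigma_0\cdot\vec e\,\rangle,\qquad \mu=\lim_{\tau\to\infty}\mu(\tau). \tag{1}$$
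We show below that the limit exists. Let $\mu_j$ be the retention at $s_j$, with $\mu_j=1$ if nothing is inserted there. Let $M_\mu$ be the kernel that changes each spin independently to each other color with probability $(1-\mu)/q$.

Spins are observed at finitely many points $(n_i,t_i)$ with $n_i/\sqrt{t_w}\to x_i$. Each $t_i$ is one of the times $s_jt_w>0$ with no short interlude. Constants $C$ never depend on $t_w$.

***Branching Brownian paths.*** For $h>0$, run standard coalescing Brownian motions backward in time from the rescaled observation points. Put $u(s)=q\lambda(s)/2$. At time $s$, each particle gives birth at distance $h$ on each side at rate $u(s)/h$, and acquires noise marks at rate $q\lambda(s)^2$.

Give the particles at time $0$ independent uniform colors, and carry the colors forward along the paths. Redraw a color uniformly at a noise mark. At a birth point, redraw the parent's color uniformly if it differs from the child's. At time $s_j$ apply $M_{\mu_j}$ to the particles. Call this finite system $\mathcal B_h$.

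**Theorem 1.** *For every rule and thermal history, the joint law of the observed spins converges as $t_w\to\infty$. The limit equals the $h\to0$ limit of the corresponding law in $\mathcal B_h$. It therefore depends only on $q$, $\lambda(\cdot)$ and the $\mu_j$.*

The proof compares the given dynamics with the *reference chain*: heat-bath dynamics, with each short interlude replaced by $M_{\mu_j}$. We then show that the reference chain converges.

We use the continuous-time form of the heat-bath construction in [13]. Each site has a rate-one clock, and each ring carries an arrow to a random neighbor. A ring has a noise mark with probability $\kappa$ and a branch mark with probability $b\ge0$, where
$$\kappa=\frac{q\epsilon^2}{1+(q-1)\epsilon^2},\qquad b+\kappa=\frac{q\epsilon}{2+(q-2)\epsilon}. \tag{2}$$
The spin is redrawn uniformly at a noise mark, and at a branch mark if its two neighbors differ. Otherwise it copies along the arrow. Ignoring all marks gives the voter model.

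Write $(\mathcal L',P'_t)$, $(\mathcal L,P_t)$ and $(\mathcal L^V,V_t)$ for the generators and semigroups of the given rule, the heat-bath rule and the voter model.

We also need the *$r$-chain*, for an integer $r\ge1$. It ignores branch marks. Instead, each site $n$ compares itself with each of $n\pm r$ at rate $b/r$, and is redrawn uniformly if the colors differ.

In both chains, a spin is determined by backward walkers that follow the arrows. A walker gives birth at the other neighbor at a branch mark, or at $n\pm r$ at a comparison. Two arrow paths starting at distance $d$ are still apart after time $t$ with probability at most $Cd\,p(t)$, where $p(t)=(1+t)^{-1/2}$.

**Lemma 1.** *Let $\epsilon^2t\le K$ and start walkers from $k$ sites in either chain. The number $N$ of distinct walkers after time $t$ satisfies $\langle N\rangle\le Ck$ and $\langle N^2\rangle\le Ck^2$. For $1\le\tau\le t$, the probability that two distinct walkers are then within distance $d$ is at most $Ck^2(b\sqrt\tau+d/\sqrt\tau)$.*

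*Proof.* For the moments it suffices to take $k=1$. Let $X_t-1$ count the children whose arrow paths have not met their parents' by time $t$. Then $N_t\le X_t$. In either chain, the birth rate per walker times the probability of remaining apart for time $\tau$ is at most $Cb\,p(\tau)$. Counting pairs of children by the later birth gives
$$\langle X_t\rangle\le1+Cb\int_0^tp(t-\tau)\langle X_\tau\rangle\,d\tau,\qquad
\langle X_t^2\rangle\le\langle X_t\rangle+Cb\int_0^tp(t-\tau)\langle X_\tau^2\rangle\,d\tau .$$
The $n$th iterate of this kernel has mass at most $(Cb\sqrt t)^n/\Gamma(1+n/2)$. This proves the moment bounds.

The mean number of children born in the last $\tau$ time units and still apart from their parents is at most $Ckb\sqrt\tau$. If there are none, all walkers lie on the arrow paths of those present at time $t-\tau$. Two such paths end at a distance in $[1,d]$ with probability at most $Cd/\sqrt\tau$. ∎

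Call $f$ *$k$-sparse* if it is an average of functions bounded by 1 that depend on finitely many spins, with at most $k$ spins on average. Its oscillations at single sites then sum to at most $2k$. The functions $V_tf$ and $M_\mu f$ are $k$-sparse, and $P_tf$ is $Ck$-sparse by Lemma 1. We repeatedly use Duhamel's formula, for various pairs of dynamics:
$$P'_tf-P_tf=\int_0^tP'_\tau(\mathcal L'-\mathcal L)P_{t-\tau}f\,d\tau. \tag{3}$$

***Kink density.*** All initial laws below are translation invariant. Let $\rho(t)$ be the kink density. For $k$-sparse $f$, the construction above gives
$$\langle|(\mathcal L-\mathcal L^V)f|\rangle\le Ck(b\rho+\kappa). \tag{4}$$
The function $V_t\mathbf 1\{\sigma_0\ne\sigma_1\}$ is bounded by $Cp(t)$ and is $Cp(t)$-sparse. So for heat-bath dynamics,
$$\rho(t)\le Cp(t)+C\int_0^tp(t-\tau)\,(b\rho(\tau)+\kappa)\,d\tau .$$
Iteration yields
$$\rho(t)\le Ct^{-1/2}\qquad(\text{heat bath, }\epsilon^2t\le K). \tag{5}$$
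In (5) and Lemma 1, $b$ and $\kappa$ may vary in time, and $C$ depends only on upper bounds for $b^2t$ and $\kappa t$.

For a general rule, let $W_n$ count the kinks in the window of $n$, and put
$$\alpha_n=\mathbf 1\{W_n\ge2\}+\epsilon\,\mathbf 1\{W_n\ge1\}+\epsilon^2,\qquad \alpha(t)=\langle\alpha_0\rangle_t .$$
By (R1)–(R3), the rates at $n$ differ from the voter rates by at most $C\alpha_n$. The heat-bath rule is itself a rule, so
$$\langle|(\mathcal L'-\mathcal L^V)f|\rangle+\langle|(\mathcal L'-\mathcal L)f|\rangle\le Ck\,\alpha. \tag{6}$$

**Lemma 2.** *For any rule, small $\epsilon\ge0$, and $t\ge1$ with $\epsilon^2t\le K$,*
$$\int_0^t\alpha\le C\big(\rho(0)+\epsilon\sqrt t\,\big),\qquad \rho(t)\le C\big(t^{-1/2}+\sqrt\epsilon\,\big). \tag{7}$$

*Proof.* Let $\iota(t)$ be the density of isolated sites. An isolated site removes a kink at rate at least $1/A$. A flip that adds one kink requires an adjacent kink. Hence
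$$\dot\rho\le-\iota/A+C(\epsilon\rho+\epsilon^2). \tag{8}$$

If $W_0\ge2$ at time $t$, the window contains a whole domain. Fewer than $2R$ copying flips shrink it to one site. With probability bounded below, these occur in order before $t+\frac12$, and no other flip occurs in the window before $t+1$. Thus $\mathbb P(W_0\ge2\text{ at }t)\le C\int_t^{t+1}\iota$. With $S(t)=\int_0^t\rho$, integration of (8) gives
$$\int_0^t\alpha\le C\big(\rho(0)+\epsilon S(t)+\epsilon+\epsilon^2t\big). \tag{9}$$

Comparison with the voter model, using (3) and (6), gives $\rho(t)\le Cp(t)+C\int_0^tp(t-\tau)\alpha(\tau)\,d\tau$. Integrate this, and use (9) and $\rho(0)\le1$:
$$S(t)\le C\sqrt t\,\big(1+\epsilon S(t)+\epsilon^2t\big).$$
So $S(t)\le C\sqrt t$ when $\epsilon^2t$ is small, from any initial law. Restarting boundedly many times extends this to $\epsilon^2t\le K$. Now (9) gives the first claim.

By (8), $\rho(t)\le\rho(\tau)+C\int_\tau^t(\epsilon\rho+\epsilon^2)$ for $\tau\le t$. Average $\tau$ over the last $\min(t,1/\epsilon)$ time units, and apply the bound on $S$ to that interval. This gives the second claim. ∎

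At $\epsilon=0$, restarting Lemma 2 at time $\tau$ gives $\int_\tau^\infty\alpha\le C\tau^{-1/2}$. The voter generator conserves the mean magnetization, so $|\dot\mu(\tau)|\le C\alpha(\tau)$. The limit (1) therefore exists.

***Changing the flip rule.*** At $T>0$ the bound on $\int\alpha$ over a stretch is of order one, so (6) is not enough. We exploit detailed balance through entropy production, a tool familiar from [15,16].

**Lemma 3.** *Let $\nu$ be a translation-invariant law with kink density $\rho(0)$. For $k$-sparse $f$, small $\epsilon\ge0$ and $\epsilon^2t\le K$,*
$$\|P'_tf-P_tf\|_{L^1(\nu)}\le Ck\big(\rho(0)+\epsilon^{1/5}\big). \tag{10}$$

*Proof.* For $t\le1/\epsilon$, equations (3), (6) and (7) give the bound $Ck(\rho(0)+\sqrt\epsilon)$. This also covers $\epsilon=0$. For $\epsilon>0$ we prove the second bound
$$\|P'_tf-P_tf\|_{L^1(\nu)}\le Ck\big(\rho(0)\log(1/\epsilon)+\epsilon\big)^{1/2}. \tag{11}$$
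Use the first bound up to time $1/\epsilon$, when $\rho\le C\sqrt\epsilon$ by (7), and use (11) afterward. This gives (10).

To prove (11), we may assume that $f$ is local. Work on a ring of $\mathcal N$ sites. Its initial state $\xi$ is a block of $\mathcal N$ spins drawn from $\nu$, closed up and rotated uniformly. For fixed $t$, local expectations and walker counts converge to those on $\mathbb Z$ as $\mathcal N\to\infty$ [17].

Let $m_\tau=P'_\tau(\xi,\cdot)$, and let $\pi\propto\epsilon^{W}$ be the Gibbs measure, where $W$ is the number of kinks. Consider each unordered pair $e=\{\sigma,\sigma'\}$ differing at one site, oriented so that $i=W(\sigma)-W(\sigma')\ge0$. Let $w'_e$ and $w_e$ be the rates of $\sigma\to\sigma'$ for the given rule and the heat-bath rule. Put
$$x_e=m_\tau(\sigma),\qquad y_e=\epsilon^im_\tau(\sigma').$$
Both rules satisfy (R2). So with $\varphi=P_{t-\tau}f$, the integrand of (3) is
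$$\sum_e(w'_e-w_e)(x_e-y_e)\big(\varphi(\sigma')-\varphi(\sigma)\big). \tag{12}$$
The oscillations of $\varphi$ sum to at most $Ck$. By rotation invariance, the required norm is at most $Ck$ times
$$\int_0^t\Big\langle\sum_{e\text{ at }0}|w'_e-w_e|\,|x_e-y_e|\Big\rangle d\tau, \tag{13}$$
where the average is over $\xi$.

The relative entropy $H(\tau)=\sum m_\tau\log(m_\tau/\pi)\ge0$ satisfies
$$-\dot H=\sum_ew'_e(x_e-y_e)\log\frac{x_e}{y_e}\ \ge\ 2\sum_ew'_e\frac{(x_e-y_e)^2}{x_e+y_e}.$$
The partition function is at most $q(1+q\epsilon)^{\mathcal N}$, and $H(0)=-\log\pi(\xi)$. Therefore
$$\int_0^t\Big\langle\sum_{e\text{ at }0}w'_e\frac{(x_e-y_e)^2}{x_e+y_e}\Big\rangle d\tau\le\frac{\langle H(0)\rangle}{\mathcal N}\le\rho(0)\log\frac1\epsilon+q\epsilon+o(1). \tag{14}$$
The rate comparison behind (6), together with (7), gives
$$\int_0^t\Big\langle\sum_{e\text{ at }0}|w'_e-w_e|(x_e+y_e)\Big\rangle d\tau\le C\int_0^t\alpha\le C. \tag{15}$$

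For pairs with $|w'_e-w_e|\le A^2w'_e$, Cauchy–Schwarz applied to (14) and (15) bounds their part of (13) as required. By (R3), these include all pairs for which $\sigma\to\sigma'$ copies a neighbor. For any remaining pair, the site is isolated in both configurations and $|w'_e-w_e|\le w_e\le\epsilon$. These pairs contribute at most $C\epsilon\int_0^t\alpha\le C\epsilon$. Letting $\mathcal N\to\infty$ proves (11). ∎

***$T<\infty$ interludes.*** We can now replace an interlude together with the stretch that follows it.

**Lemma 4.** *Let $I$ be the kernel of a short interlude with retention $\mu$, and let $t$ be the length of the next stretch. Let $f$ be $k$-sparse with $k$ fixed, and let the kink density of $\nu$ tend to $0$ as $t_w\to\infty$. Then*
$$\|IP'_tf-M_\mu P_tf\|_{L^1(\nu)}\to0. \tag{16}$$

*Proof.* Fix $\tau\ge1$, and put $Q=IP'_\tau$ and $\varphi=P_{t-\tau}f$. By Lemmas 2 and 3,
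$$\|IP'_tf-Q\varphi\|_{L^1(\nu)}\le C\tau^{-1/2}+o(1).$$

The function $\varphi$ is an average of functions of the spins at the walkers' positions. The number of walkers is tight. For fixed $d$, Lemma 1 shows that they are more than $2d$ apart with probability tending to one. Under $\nu$, the spins within distance $d$ of each walker have a single color with probability tending to one.

The kernel $Q$ has bounded duration, range and rates. So its output at a site is determined by the spins and clocks within distance $d$, except with a probability that vanishes as $d\to\infty$ [17]. The outputs at the walkers are thus asymptotically independent, and each has the law obtained from a constant initial state. By color symmetry and $\epsilon\to0$, this is the law given by $M_{\mu(\tau)}$. Hence $\|Q\varphi-M_{\mu(\tau)}\varphi\|_{L^1(\nu)}\to0$.

The same argument applies to $M_\mu P_\tau$ in place of $Q$. Since the voter model conserves mean magnetization, it gives $\|M_\mu P_tf-M_\mu\varphi\|_{L^1(\nu)}\to0$. Finally, $|M_{\mu(\tau)}\varphi-M_\mu\varphi|\le Ck|\mu(\tau)-\mu|$. Let $\tau\to\infty$. ∎

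The proof includes the case of no interlude. It also includes the first stretch, since the initial law is $M_0$ applied to a constant configuration.

Now take a product of bounded functions of the observed spins, and replace the stretches one at a time, starting with the last. The function being propagated stays $C$-sparse. The true kink density at each stretch end tends to zero by (7). Factors observed earlier are bounded, so the $L^1$ estimate (16) suffices. The observed spins therefore have asymptotically the same joint law as in the reference chain.

***The scaling limit.*** Put $r=\lceil h\sqrt{t_w}\,\rceil$, and give the $r$-chain the same kernels $M_{\mu_j}$. For fixed $h$, its walkers have bounded birth rates in rescaled time. By Donsker's theorem and (2), its observed spins converge in law to those of $\mathcal B_h$. It remains to show that the $r$-chain and the reference chain agree as $t_w\to\infty$ and then $h\to0$.

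Run the reference chain until time $t'$ and the $r$-chain afterward, and differentiate in $t'$. Let $Z$, with $|Z|\le1$, be the product of the observations before $t'$. The later observations give an average of functions $F$ of the spins at the $r$-chain walkers.

Single out a walker at $x$, and write $F=F(\sigma_x,\cdot)$. Let $\bar F$ be its average over the first argument. For $y<y'$ define, at time $t'$,
$$\gamma_-(y,y')=\frac{\langle Z\,\mathbf 1\{\sigma_y\ne\sigma_{y'}\}\,[\bar F-F(\sigma_y,\cdot)]\rangle}{y'-y}.$$
Define $\gamma_+$ in the same way with $F(\sigma_{y'},\cdot)$. This walker contributes
$$b\,\big[\gamma_-(x-1,x+1)-\gamma_-(x,x+r)+\gamma_+(x-1,x+1)-\gamma_+(x-r,x)\big] \tag{17}$$
to the derivative.

We have $|\gamma_\pm|\le2\rho(t')$, and (5) applies afresh in each stretch. By Lemma 1 we may therefore discard three cases, at a total cost that vanishes as $\delta\to0$, uniformly in $h$:

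- $t'$ is within $\delta t_w$ of a stretch end;
- there are more than $1/\delta$ walkers;
- two walkers are within distance $\delta\sqrt{t_w}$.

In the remaining case, we show that $\sqrt{t_w}\,\gamma_\pm(y,y')$ is asymptotically independent of the choice of $y<y'$ in $[x-r,x+r]$.

Fix $\eta<\delta/2$, and ignore all marks during $(t'-\eta t_w,t')$. The function defining $\gamma_\pm$ vanishes once the arrow paths from $y$ and $y'$ meet. So (4) and (5) bound the change in $\sqrt{t_w}\,\gamma_\pm$ by $C_\delta\sqrt\eta$.

After this change, $\gamma_\pm=\langle\Gamma(\mathbf Y)\rangle/(y'-y)$. Here $\mathbf Y$ lists the endpoints, at time $t'-\eta t_w$, of the arrow paths from $y$, $y'$ and the other walkers. The function $\Gamma$ is the expectation in the numerator of $\gamma_\pm$, evaluated at those positions and that time. It changes by at most $C_\delta/\sqrt{t_w}$ when one coordinate moves by one site. It vanishes when the separation $D$ of the pair is zero.

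The separation is a martingale. Weighting the paths by $D/(y'-y)$ gives
$$\sqrt{t_w}\,\gamma_\pm=\big\langle\sqrt{t_w}\,\Gamma(\mathbf Y)/D\big\rangle_{\rm weighted}. \tag{18}$$
Under the weighted law, $D$ jumps by $\pm1$ at rate $(D\pm1)/D$. At each such jump, the sum of the two positions makes an independent fair step. The other paths remain ordinary walks until they coalesce.

As $t_w\to\infty$ and $h\to0$, the rescaled separation converges to a multiple of a three-dimensional Bessel process started at zero [18]. The rescaled midpoint converges to an independent Brownian motion. This limit is the same for every allowed choice of $y,y'$. The other paths converge jointly to coalescing Brownian motions. The convergence is uniform in their starting points, as one sees along subsequences, since paths at diverging distances do not meet.

In rescaled coordinates, the functions averaged in (18) are uniformly bounded and are equicontinuous away from $D=0$. The limit law gives no mass to $D=0$. Thus any two choices of $(y,y')$ give values differing by at most $C_\delta\sqrt\eta+o(1)$.

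Since $b=O(t_w^{-1/2})$ and the total time is $O(t_w)$, letting $\eta\to0$ and then $\delta\to0$ shows that the integral of (17), summed over walkers, vanishes. Both the limit in $t_w$ and the limit in $h$ therefore exist, and they agree. This proves Theorem 1. ∎

***Spin-spin correlation.*** Let $c(z,\theta)$ be the limit of $\langle\vec\sigma_0(t_w)\cdot\vec\sigma_n(t_w+\theta t_w)\rangle$ when $n/\sqrt{t_w}\to z$. As computed in [1], backward Brownian paths from $(0,1)$ and $(z,1+\theta)$ meet before reaching time $0$ with probability
$$g(z,\theta)=\frac2\pi\int_0^{\sqrt{2/\theta}}\frac{e^{-z^2(1+y^2)/(2(2+\theta))}}{1+y^2}\,dy. \tag{19}$$
By scaling, they meet after time $1-v$ with probability $g_v=g(z/\sqrt v,\theta/v)$. Put
$$\Lambda(s,s')=\exp\Big(-2\int_s^{s'}\lambda^2\Big)\prod_{s<s_j<s'}\mu_j .$$

**Theorem 2.** *Suppose that $\lambda\equiv0$ with $q$ arbitrary, or that $q=2$ with $\lambda$ arbitrary. Then for every rule,*
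$$c(z,\theta)=\Lambda(1,1+\theta)\int_0^1\Lambda(1-v,1)^2\,dg_v. \tag{20}$$

*Proof.* Use the reference chain. If $\lambda\equiv0$ there are no marks. If $q=2$, a branch mark has the same effect in law as copying a random neighbor. In either case only two arrow paths are needed. If they never meet, the spins are independent with mean zero. If they meet at time $1-v$, the two spins evolve independently from a common color. Each $M_{\mu_j}$ multiplies a conditional mean by $\mu_j$, and a noise mark sets it to zero. The two means thus acquire the factors $\Lambda(1-v,1)$ and $\Lambda(1-v,1+\theta)$. ∎

For $\lambda\equiv0$ and one short interlude at any temperature, (20) becomes
$$c=\begin{cases}\mu\,g(z,\theta),&\text{interlude in }(1,1+\theta),\\[2pt] g_v+\mu^2\,[\,g(z,\theta)-g_v\,],&\text{interlude at }1-v.\end{cases} \tag{21}$$
So the timing of an interlude after $t_w$ is irrelevant at every temperature. For the heat-bath rule, $\mu$ is simply the magnetization at the end of the interlude. It equals $e^{-\kappa\Delta}$ when $q=2$, and $e^{-\Delta}$ when $T=\infty$. The latter case recovers [1]. (The formula there has $g(z,\theta/v)$ in place of $g_v$. The two agree at $z=0$, but otherwise $z$ must be rescaled too.)

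For $q=2$, constant $\lambda$ and no short interludes, we get
$$c(0,\theta)=\frac{e^{-2\lambda^2\theta}}\pi\int_0^1\frac{\sqrt{2\theta}\;e^{-4\lambda^2v}}{(\theta+2v)\sqrt v}\,dv. \tag{22}$$
This low-temperature scaling function was known for Glauber's rates [4]. It now holds for every rule.

***Long interludes.*** Suppose there are no short interludes. Recall that $u=q\lambda/2$, and let $\bar u=\max u$.

Let $\mathcal E(\ell)$ be the probability that a Brownian motion started at $\ell$, with variance rate 2 and drift $2u(1-s)$ at time $s$, hits $0$ by time 1. Choose $X,Y>0$ with $\mathbb P(X>x,Y>y)=\mathcal E(x+y)$. From $-X$ and $Y$ at time 1, run independent standard Brownian motions $B^-$ and $B^+$ with drifts $u(s)$ and $-u(s)$. Let $c_*(z,\theta)$ be the probability that they have not met by time $1+\theta$ and then enclose $z$.

**Theorem 3.** *For every rule, $|c-c_*|\le C/q$, where $C$ depends only on $\bar u$ and $\theta$. For every $q$, as $\bar u\to0$,*
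$$c=g+\frac{q-2}q\,(c_*-g)+O(\bar u^2). \tag{23}$$

*Proof.* We may use heat-bath dynamics. Define a *label chain* from the same rings, starting with a distinct label at each site. It ignores noise marks, and it creates a new label at a branch mark whenever the neighbors' labels differ. Each label always occupies an interval.

We analyze this chain by the interval method of [19]. The probability that sites $0,\dots,\ell$ share a label satisfies
$$\partial_t\mathcal E_t(\ell)=(1-b)\mathcal E_t(\ell-1)+(1+b)\mathcal E_t(\ell+1)-2\mathcal E_t(\ell),$$
with $\mathcal E_t(0)=1$ and $\mathcal E_0(\ell)=0$ for $\ell\ge1$. This is the hitting problem whose scaling limit is $\mathcal E$.

After $t_w$, the ends of the origin's interval independently move inward at rate $(1+b)/2$ and outward at rate $(1-b)/2$. The only exception is that a one-site interval disappears at rate $1$ rather than $1+b$. The mean time spent in that state is at most 1, so the exception changes probabilities by $O(b)$. The probability that the two observed labels agree therefore tends to $c_*$.

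Now color the labels independently and uniformly, using the initial colors and the colors drawn at the marks. The spin correlation of this colored chain equals the probability that the labels agree. Its update differs from the heat-bath update only at two kinds of ring: noise marks, and branch marks whose neighbors have different labels of the same color.

The density of label boundaries obeys (5), by the same proof. So by Lemma 1, the walkers from the observed points meet such a ring with probability at most
$$C\int\big(\kappa+b\,t^{-1/2}/q\big)\,dt\le C/q ,$$
because $\kappa t_w\le4\bar u^2/q$. This proves the first claim.

For (23), activate the marks only before time $t'$, and differentiate the correlation in $t'$. Noise marks contribute $O(\kappa t_w)=O(\bar u^2)$ in total. A branch mark matters only if it lies on exactly one of the two arrow paths. Let $a,a'$ be the colors of its neighbors. Let $a''$ be the color on the other path at time $t'$, or $\sigma_0(t_w)$ if $t'>t_w$. The mean effect of the mark is
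$$-\tfrac12\mathbf 1\{a\ne a'\}\,(\vec a+\vec a\,')\cdot\vec a\,''. \tag{24}$$
In the label chain the effect is $-\frac12$ if $a\ne a'$ and $a''\in\{a,a'\}$, and zero otherwise.

Both expressions vanish when the neighbors' arrow paths meet. By (4) and (5), ignoring all earlier marks changes their means by at most
$$C\int_0^{t'}p(t'-\tau)\,(b\rho+\kappa)\,d\tau\le C\bar u/\sqrt{t_w}.$$
After multiplication by $b$ and integration over $t'$, this error is $O(\bar u^2)$.

It remains to compare the two means in the voter model. There (24) has nonzero mean only if $a$ and $a'$ have distinct ancestors at time $0$, and $a''$ shares one of them. Its conditional mean is then
$$-\frac12\cdot\frac{q-1}q\Big(1-\frac1{q-1}\Big)=-\frac12\cdot\frac{q-2}q .$$
The first-order terms of the two chains thus have ratio $(q-2)/q$, which proves (23). ∎

The function $c_*$ is explicit for a temperature step at $t_w$, with $u=u_1$ before and $u=u_2$ after. Let $\Phi$ be the standard normal distribution function, and put $\Psi(y)=\Phi((y-u_2\theta)/\sqrt\theta)$. The reflection principle with drift gives
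$$\mathcal E(\ell)=\Phi\Big(\frac{-\ell-2u_1}{\sqrt2}\Big)+e^{-2u_1\ell}\,\Phi\Big(\frac{-\ell+2u_1}{\sqrt2}\Big),$$
$$c_*=\int_0^\infty\!\!\int_0^\infty\mathcal E''(x+y)\Big[\Psi(x+z)\Psi(y-z)-e^{2u_2(x+y)}\Psi(z-y)\Psi(-x-z)\Big]dx\,dy. \tag{25}$$
One can check the bracket directly. It solves the backward equation for $(B^-,B^+)$, vanishes when $x+y=0$, and tends to $\mathbf 1\{-x<z<y\}$ as $\theta\to0$.

Finally, suppose that $\lambda=0$ before time 1. Let $G_s$ be the centered Gaussian density of variance $1+\theta-s$. For driftless $B^\pm$, put
$$\chi(z,s)=\big\langle G_s(z-B^-_s)+G_s(z-B^+_s);\ B^\pm\text{ have not met by time }s\big\rangle>0 .$$
Apply Itô's formula to $\int_{B^-_s}^{B^+_s}G_s(z-y)\,dy$, stopped when the paths meet. This gives $c_*=g-\int u\chi\,ds$, with the average in $\chi$ taken under the drift. By Girsanov's theorem, removing the drift changes the path law by $O(\bar u)$ in total variation. Hence (23) becomes
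$$c(z,\theta)=g(z,\theta)-\frac{q-2}2\int_1^{1+\theta}\lambda(s)\,\chi(z,s)\,ds+O(\bar u^2). \tag{26}$$

Here $X+Y$ has density $\ell^2e^{-\ell^2/4}/(2\sqrt\pi)$. An interval of length $\ell$ survives until time $s$ with probability $\operatorname{erf}(\ell/2\sqrt{s-1})$. Therefore
$$\int\chi(z,s)\,dz=\frac4\pi\Big[\arctan\frac1{\sqrt{s-1}}+\frac{\sqrt{s-1}}s\Big], \tag{27}$$
which is strictly decreasing in $s$. For $q>2$, a long interlude thus acts at first order in $\lambda$, and its effect depends on its timing. For $q=2$, by (20), it acts only at second order, and its timing after $t_w$ is irrelevant.

***Persistence.*** Let $F_q(t_w,t_w+t)$ be the probability that the spin at the origin does not flip during this interval.

**Theorem 4.** *At $T=0$ without interludes, $F_q(t_w,t_w+\theta t_w)$ for any rule differs from its voter-model value by $o(1)$.*

*Proof.* From time $t_w/2$, run a voter model from the true configuration. Let the true chain use the same arrows at sites with $W_n\le1$, and its own clocks elsewhere. Call a ring of either kind at a site with $W_n\ge2$ *exceptional*. By (7), the mean number of exceptional rings per site is $O(t_w^{-1/2})$.

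The two chains can differ only at arrow descendants of exceptional rings. The descendants of one ring form an interval whose ends perform simple random walks until they meet. The mean lifetime of this interval, truncated at $Ct_w$, is $O(t_w^{1/2})$. By Doob's inequality, it covers $O(t_w^{1/4})$ sites on average. By translation invariance, the chains ever differ at the origin with probability $O(t_w^{-1/4})$.

Let $f$ be the voter persistence probability, given the configuration at time $t_w/2$. It is the probability that all ancestors of $\{0\}\times[t_w,t_w+\theta t_w]$ have one color. At time $t_w$ these ancestors lie between two reflected walks, in an interval of mean length $O(\sqrt{t_w})$. Each adjacent pair of paths remains distinct down to time $t_w/2$ with probability $O(t_w^{-1/2})$. So $f$ is $C$-sparse, and Lemma 4 applied to the stretch $(0,t_w/2)$ completes the proof. ∎

***Discussion.*** The aging functions of [1] belong to every rule satisfying (R1)–(R3), and the interlude formulas hold at all temperatures with $e^{-\Delta}$ replaced by $\mu$. At positive temperature, detailed balance is what removes the dependence on the rule. In the Ising chain, for example, Metropolis dynamics creates kink pairs at about half the heat-bath rate. It also destroys adjacent pairs at half the rate, and (22) is unchanged.

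Two questions remain. For $2<q<\infty$ with long interludes, we have the representation in Theorem 1 and the expansions in Theorem 3, but no closed form. We also expect the limit without short interludes to be the continuum process of [13], but we have not proved that identification.

---

[1] L. R. Fontes, M. Isopi, C. M. Newman and D. L. Stein, *1D Aging*, cond-mat/0103494.

[2] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

[3] A. J. Bray, J. Phys. A **23**, L67 (1990).

[4] C. Godrèche and J. M. Luck, J. Phys. A **33**, 1151 (2000).

[5] C. Godrèche and J. M. Luck, *The Glauber-Ising chain under low-temperature protocols*, arXiv:2208.12512.

[6] C. Sire and S. N. Majumdar, cond-mat/9503163.

[7] B. Derrida, V. Hakim and V. Pasquier, J. Stat. Phys. **85**, 763 (1996).

[8] W. FitzGerald, R. Tribe and O. Zaboronski, Ann. Probab. **50**, 2409 (2022).

[9] I. Dornic and R. Conte, arXiv:2603.28632.

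[10] C. Godrèche and J. M. Luck, *Single-spin-flip dynamics of the Ising chain*, arXiv:1503.01661.

[11] C. Godrèche and J. M. Luck, *Metastability in zero-temperature dynamics: Statistics of attractors*, cond-mat/0412077.

[12] L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar, Ann. Inst. H. Poincaré Probab. Statist. **42**, 37 (2006).

[13] C. M. Newman, K. Ravishankar and E. Schertzer, *Perturbations of the voter model in one-dimension*, arXiv:1607.06058.

[14] R. Sun and J. M. Swart, Ann. Probab. **36**, 1153 (2008).

[15] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[16] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[17] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[18] J. Lamperti, J. Math. Mech. **11**, 749 (1962).

[19] D. ben-Avraham, M. A. Burschka and C. R. Doering, J. Stat. Phys. **60**, 695 (1990).
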